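\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\gc}{g_{\mathcal C}}
\DeclareMathOperator{\ind}{ind}

\title{\Large\bf The Sharp Range for the One Dimensional Asymptotic Plateau Problem in Asymptotically Conical Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix a dimension $n\ge2$, an opening angle $\alpha\in(0,\pi/2]$ and a decay rate $\mu>0$. We prove that two ideal points at angle $\theta$ are joined by a geodesic line in every asymptotically conical manifold with these data if and only if either $(2\pi-\theta)\sin\alpha<\pi$, or $\alpha=\pi/2$, $\theta=\pi$ and $\mu>1$. The line can be chosen with Morse index at most $n-1$. Liu, Zhang and Zhou had treated antipodal points in $\R^n$, assuming a proper exponential map and excluding $\alpha=\pi/2$ and a sequence of other angles. We need no hypothesis on the geodesic flow, the curvature or the topology.

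We also solve the antipodal problem on asymptotically Schwarzschild manifolds, give an existence criterion for cones over an arbitrary link, and show that on a non-contractible manifold any two ideal points are joined by infinitely many lines.
\end{abstract}

\tableofcontents

\section{Introduction}

Plateau's problem asks for a minimal surface spanning a given boundary. In a non-compact manifold the boundary may be placed at infinity. This gives the asymptotic Plateau problem, whose study in hyperbolic space goes back to Anderson \cite{A}. We consider its one dimensional case in manifolds asymptotic to a cone: given two points of the ideal boundary, find a complete geodesic running from one to the other.

A \emph{geodesic line} is a unit speed geodesic $\Gamma:\R\to M$, not necessarily minimising or embedded. It goes \emph{from $a$ to $b$} if it tends to the ideal points $a$ and $b$ as $t\to-\infty$ and $t\to+\infty$. Its Morse index $\ind\Gamma$ is the supremum of the indices of its compact subarcs with fixed ends. The remaining definitions are in Section \ref{s3}.

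On complete planes, escaping geodesics were constructed by Bangert \cite{B}. Carlotto and De Lellis were able to prescribe their ends.

\begin{thm}[\cite{CD}]\label{tCD}
In an asymptotically conical surface with nonnegative Gaussian curvature, antipodal ideal points are joined by an embedded geodesic line of index at most $1$.
\end{thm}

Liu, Zhang and Zhou obtained a version in all dimensions, which is the strongest earlier result known to us.

\begin{thm}[\cite{LZZ}]\label{tLZZ}
Let $(\R^n,g)$ be asymptotically conical with positive rate and opening angle $\alpha\in(0,\pi/2)$. Suppose that $\sin\alpha\ne1/(2k+1)$ for all $k\in\mathbb N$, and that the exponential map at every point is proper. Then antipodal ideal points are joined by a geodesic line of index at most $n-1$.
\end{thm}

Properness fails as soon as there is a closed geodesic. Both this hypothesis and the excluded angles are attributed in \cite[Remark 1.3]{LZZ} to the method of proof, and the asymptotically flat case $\alpha=\pi/2$ is named there as a motivation. Our main theorem settles these points and finds all the pairs of ideal points for which the problem is always solvable.

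\begin{thm}\label{main}
Let $n\ge2$, $\alpha\in(0,\pi/2]$ and $\mu>0$. Let $a,b\in\Sp^{n-1}$ make an angle $\theta\in[0,\pi]$. The following are equivalent.
\begin{enumerate}
\item[(i)] Every $n$-dimensional asymptotically conical manifold with opening angle $\alpha$ and rate $\mu$ contains a geodesic line from $a$ to $b$ of index at most $n-1$.
\item[(ii)] Every such manifold that is diffeomorphic to $\R^n$ contains a geodesic line from $a$ to $b$.
\item[(iii)] Either $(2\pi-\theta)\sin\alpha<\pi$, or else $\alpha=\pi/2$, $\theta=\pi$ and $\mu>1$.
\end{enumerate}
If (iii) holds and $\alpha<\pi/2$, then the bound $n-1$ cannot be lowered, and on manifolds diffeomorphic to $\R^2$ the line in (i) can be chosen embedded.
\end{thm}

Thus antipodal points are joined for every $\alpha<\pi/2$, and any two points are joined when $\alpha<\pi/6$.

For $\alpha=\pi/2$ the theorem fails exactly at the rate $\mu=1$ of the three dimensional Schwarzschild metric. Existence is restored if the leading term is isotropic.

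\begin{thm}\label{flat}
Let $(M,g)$ be asymptotically conical with $\alpha=\pi/2$. Suppose that on the end
\begin{equation}\label{schw}
g=\Big(1+\frac{2\kappa}{|x|}\Big)dx^2+O_2(|x|^{-\mu})\qquad\text{for some }\kappa\in\R,\ \mu>1 .
\end{equation}
Then antipodal ideal points are joined by a geodesic line of index at most $n-1$.
\end{thm}

This includes the Jacobi--Maupertuis metric of a smooth potential $V=c/|x|+O_2(|x|^{-\mu})$, $\mu>1$, at a positive energy above $\sup V$.

For $n\ge3$ and $\alpha<\pi/2$, existence comes from a statement about cones over an arbitrary closed connected link $(Y,h)$. Identify $Y$ with a cross-section of the end of $M$. Let
\[
\cX\supset\cY\supset\cP
\]
be the spaces of $W^{1,2}$ paths from $a$ to $b$ in $M$, in $Y$, and in $Y$ with $h$-length less than $\pi$. Call a geodesic of $(Y,h)$ from $a$ to $b$ \emph{resonant} if its length is exactly $\pi$.

\begin{thm}\label{link}
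Let $(M,g)$ be asymptotically conical with link $(Y,h)$, let $a,b\in Y$ and $k\ge0$. There is a geodesic line from $a$ to $b$ of index at most $k$ in each of the following cases.
\begin{enumerate}
\item[(A)] $H_k(\cX,\cP)\ne0$, and every resonant geodesic has index greater than $k$.
\item[(B)] The map $H_k(\cX,\cP)\to H_k(\cX,\cY)$ is nonzero, and every resonant geodesic has index at least $k$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor}
If every geodesic of $(Y,h)$ from $a$ to $b$ of length at least $\pi$ has index at least $n-1$, then there is a geodesic line from $a$ to $b$ of index at most $n-1$.
\end{cor}

Finally, the problem can be unsolvable only on contractible manifolds. The next result is an analogue at infinity of Serre's theorem on geodesics between two points \cite{S}.

\begin{thm}\label{serre}
If an asymptotically conical manifold, with any link, is not contractible, then any two ideal points are joined by infinitely many geodesic lines.
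\end{thm}

As in \cite{CD,LZZ}, our lines are limits of min-max segments with diverging endpoints, and we study these segments by blowing down. The same scheme is used for scattering orbits of singular Hamiltonian systems in \cite{FT,BDT,BBD}. Two further ideas have precedents there. The min-max level is estimated up to an additive constant in \cite{BDT}, and the use of the Morse index to exclude a rescaled limit goes back to Tanaka \cite{T}. The role of link geodesics of length $\pi$ is familiar from Melrose and Zworski \cite{MZ}. For non-trapping potential scattering there is also an approach by degree theory; see \cite{KK}.

\begin{rem}
(i) For $M\cong\R^2$ we use the embedded mountain pass theorem of \cite{CD}, which rests on work of Chambers and Liokumovich \cite{CL}. In this case Theorem \ref{main} removes the curvature hypothesis from Theorem \ref{tCD} when $\alpha<\pi/2$.

(ii) We do not know whether the line can be chosen embedded when $n\ge3$. We also do not claim that the conditions in Theorem \ref{link} are necessary for a general link.
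\end{rem}

\subsection{Ideas of the proof}

Fix $o\in M$, and take points $p_\rho,q_\rho$ at radius $\rho$ in the directions $a,b$. Put $L_\rho=d(o,p_\rho)+d(o,q_\rho)$.

\emph{Step 1. Sweepouts of length $L_\rho+O(1)$.} A path of length less than $\pi$ in the link gives a shortcut in the cone. Sliding these shortcuts outwards along two minimising rays, we realise any class in $H_k(\cX,\cP)$ by curves of length at most $L_\rho+C$, with $C$ independent of $\rho$. Morse theory then gives segments of index $k$.

\emph{Step 2. Segments that meet a fixed compact set.} Such a segment needs length $L_\rho-O(1)$ just to reach the set and to leave it. It therefore spends a bounded time there, even if the geodesic flow has trapped orbits. This replaces properness.

\emph{Step 3. Segments that drift to infinity.} These blow down to a resonant geodesic. If its index is at least $k$, the segment is the centre of a $k$-disc of curves along which the length drops steeply, and which stays far from $o$. Such discs cannot carry a class that survives in $H_k(\cX,\cY)$. This handles the angles excluded in Theorem \ref{tLZZ}.

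\emph{Step 4. The flat case.} Here the resonant geodesics have index $0$. We exclude drifting by comparing lengths more precisely.

\subsection{Notations}

We write $\ell$ for length, $d$ for the distance of $g$, and $\cE(\gamma)=\int_0^1|\dot\gamma|^2dt$ for the energy of a path parametrised on $[0,1]$. Homology has integer coefficients unless stated otherwise. The closed unit ball of $\R^k$ is $D^k$. Constants $C$ may change from line to line and never depend on $\rho$.

\section{Geometry of standard cones}\label{s2}

Let $(Y,h)$ be a closed connected smooth Riemannian manifold of dimension $n-1\ge1$. The cone over it is $(0,\infty)\times Y$ with the metric $\gc=dr^2+r^2h$. The circular cone of \emph{opening angle} $\alpha$ has $Y=\Sp^{n-1}$ and $h=\sin^2\alpha\,g_{\Sp^{n-1}}$.

Given a curve $(r(s),y(s))$ in the cone, let $\lambda(s)$ be the $h$-length of $y|_{[0,s]}$. The planar curve with polar coordinates $(r(s),\lambda(s))$ has the same speed. We call it the \emph{development}.

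\begin{lem}\label{chord}
(i) If a curve from $(\rho,a)$ to $(\rho,b)$ has length less than $2\rho$, then its projection to $Y$ has length less than $\pi$.

(ii) Let $c:[0,1]\to Y$ go from $a$ to $b$ and have length $\lambda=\lambda(1)<\pi$. For $t\ge R>0$ put
\[
S_t(c)=\big(R+(t-R)\varrho_c,\ c\big),\qquad \varrho_c(s)=\frac{\cos(\lambda/2)}{\cos(\lambda(s)-\lambda/2)} .
\]
Then $S_t(c)$ joins $(t,a)$ to $(t,b)$, lies in $\{r\ge\max(R,t\cos(\lambda/2))\}$, and has length at most $2t\sin(\lambda/2)+\pi R$. It depends continuously on $(t,c)$ in $W^{1,2}$.
\end{lem}

\begin{proof}
(i) Otherwise the development has an initial arc and a final arc, with disjoint interiors, each turning through the angle $\pi/2$. Each has length at least $\rho$.

(ii) The development of $(\varrho_c,c)$ is a chord of the unit circle, of length $2\sin(\lambda/2)$, and $\cos(\lambda/2)\le\varrho_c\le1$. The development of $S_t(c)$ is the vector sum of $t-R$ times this chord and an arc of length $R\lambda$. Continuity holds because $c\mapsto\lambda(\cdot)$ is continuous in $W^{1,2}$.
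\end{proof}

For a curve $c:[-\pi/2,\pi/2]\to Y$ put
\[
\sigma_c(t)=\big(\sqrt{1+t^2},\ c(\arctan t)\big),\qquad t\in\R .
\]
The geodesics of the cone are the curves that project to unparametrised geodesics and develop to straight lines. Hence the unit speed geodesics with $r(0)=1$ and $\dot r(0)=0$ are exactly the $\sigma_c$ with $c$ a unit speed geodesic. For any $c$, the substitution $s=\arctan t$ gives
\begin{equation}\label{energy}
\int_{-t_1}^{t_1}|\dot\sigma_c|^2dt=\int_{-t_1}^{t_1}\frac{t^2\,dt}{1+t^2}+\int_{-\arctan t_1}^{\arctan t_1}|c'|_h^2\,ds .
\end{equation}

\begin{lem}\label{round}
Consider the circular cone and assume $(2\pi-\theta)\sin\alpha<\pi$. Then every geodesic of $Y$ from $a$ to $b$ of length at least $\pi$ turns through an angle greater than $2\pi$, and has index at least $2(n-2)$.
\end{lem}

\begin{proof}
The angle is congruent to $\pm\theta$ modulo $2\pi$, and is at least $\pi/\sin\alpha>2\pi-\theta$. So it exceeds $2\pi$. There are interior conjugate points of multiplicity $n-2$ at the angles $\pi$ and $2\pi$.
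\end{proof}

\section{Asymptotically conical manifolds}\label{s3}

A tensor $T$ on the cone is $O_2(r^{-\mu})$ if $|\nabla^iT|\le Cr^{-\mu-i}$ for $i=0,1,2$ and large $r$, the norm and the connection being those of $\gc$.

\begin{defn}
Let $M$ be a connected smooth $n$-manifold without boundary, with a complete $C^2$ metric $g$. It is \emph{asymptotically conical} with link $(Y,h)$ and rate $\mu>0$ if the complement of a compact set $K$ is identified with $(r_0,\infty)\times Y$, the sets $K\cup\{r\le R\}$ are compact, and
\[
g-\gc=O_2(r^{-\mu}).
\]
The ideal boundary is $Y$. A curve $(r,y)$ tends to $a\in Y$ if $r\to\infty$ and $y\to a$.
\end{defn}

For circular cones this is the decay condition of \cite{CD,LZZ}. We put $r=r_0$ on $K$ and write
\[
M_s=\{r\le s\},\qquad E_s=\{r\ge s\},\qquad D_s=\max_{M_s}d(o,\cdot),
\]
where $o\in K$ is fixed. As $r(x)\to\infty$ we have $d(o,x)=(1+o(1))r(x)$. Hence $D_s=(1+o(1))s$. Lowering $\mu$ only weakens the hypothesis, so in the existence proofs we assume $\mu<2$. Put $\nu=\min\{\mu,1/2\}$.

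To apply Morse theory we shall smooth $g$. Call a metric $g'$ \emph{$\rho$-close} if $g'-g$ and its first two derivatives are bounded by $\rho^{-2}(1+r)^{-4}$. Here we use a fixed smooth background metric equal to $\gc$ near infinity. Smooth $\rho$-close metrics exist. For large $\rho$ all $\rho$-close metrics are asymptotically conical with uniform constants, and they change lengths of size $O(\rho)$ by $o(1)$. \emph{All constants in this section are uniform over such metrics.}

\begin{lem}\label{escape}
There is $R_0>r_0+1$ with the following properties. Let $\gamma=(r,y)$ be a unit speed geodesic and $\omega=r|\dot y|_h$. While $\gamma$ is in $E_{R_0}$,
\begin{equation}\label{convex}
|(r^2/2)''-1|+|\dot r^2+\omega^2-1|\le Cr^{-\mu}\le\tfrac12 .
\end{equation}
If $r(0)=m\ge R_0$ and $\dot r(0)\ge0$, then $r$ increases on $[0,\infty)$, and there
\begin{equation}\label{tail}
\tfrac12(m+t)\le r(t)\le2(m+t),\qquad
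\omega(t)+\int_t^\infty|\dot y|_h\le C\Big(\frac m{r(t)}+r(t)^{-\nu}\Big).
\end{equation}
\end{lem}

\begin{proof}
Use the norm and the connection of $\gc$. Then $|\dot\gamma|^2=1+O(r^{-\mu})$ and $\nabla_t\dot\gamma=O(r^{-1-\mu})$. The field $X=r\partial_r=\nabla(r^2/2)$ satisfies $\nabla X=\mathrm{id}$. So $(r^2/2)''=|\dot\gamma|^2+\langle X,\nabla_t\dot\gamma\rangle$, which gives \eqref{convex}. It follows that $r$ increases and that $m^2+t^2/2\le r^2\le(m+2t)^2$. This gives the first part of \eqref{tail}.

Next, $r\omega=|X\wedge\dot\gamma|$ and $\nabla_t(X\wedge\dot\gamma)=X\wedge\nabla_t\dot\gamma=O(r^{-\nu})$. Integrating, $r\omega\le2m+Cr^{1-\nu}$. A second integration, of $|\dot y|_h=\omega/r$, completes the proof.
\end{proof}

In particular, for $R\ge R_0$ a geodesic that leaves $M_R$ never returns. So every geodesic segment consists of a possibly empty arc in $M_R$ and at most two \emph{outer arcs}. Suitably oriented, each outer arc satisfies \eqref{tail} with some $m\ge R$.

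\subsection{A key convergence lemma}

In the next two lemmas $\rho_j\to\infty$, the metric $g_j$ is $\rho_j$-close, and $\gamma_j$ is a unit speed $g_j$-geodesic from $p_j$ to $q_j$. We assume
\[
r(p_j),\,r(q_j)=\rho_j+o(1),\qquad y(p_j)\to a,\qquad y(q_j)\to b,
\]
and we put $m_j=\min r\circ\gamma_j$.

\begin{lem}\label{inner}
Suppose that $\ell(\gamma_j)\le d(o,p_j)+d(o,q_j)+C$ and that $m_j\le R$, where $R\ge R_0$. After time translations, a subsequence converges in $C^1_{\rm loc}$ to a geodesic line $\Gamma$ of $g$ from $a$ to $b$, and $\ind\Gamma\le\liminf\ind\gamma_j$. The time that $\Gamma$ spends in $M_R$ is at least the lower limit of the corresponding times for $\gamma_j$.
\end{lem}

\begin{proof}
Translate time so that $\gamma_j^{-1}(M_R)=[0,\tau_j]$. The triangle inequality gives
\[
\ell(\gamma_j)\ge\big(d(o,p_j)-D_R\big)+\tau_j+\big(d(o,q_j)-D_R\big)-o(1).
\]
Hence $\tau_j\le C+2D_R+o(1)$. Along a subsequence $\tau_j\to\tau$ and $\dot\gamma_j(0)$ converges. So $\gamma_j$ converges to a complete geodesic $\Gamma$ with $\Gamma([0,\tau])\subset M_R$. For $t\ge\tau_j$, \eqref{tail} gives
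\[
r=r(\gamma_j(t))\ge\tfrac12(R+t-\tau_j),\qquad d_h\big(y(\gamma_j(t)),y(q_j)\big)\le C(R/r+r^{-\nu}).
\]
Letting $j\to\infty$ and then $t\to\infty$, we see that $\Gamma$ tends to $b$. The other end is treated in the same way.

Since $g_j\to g$ in $C^2$, the index forms converge on each compact interval. Negative definiteness on a finite dimensional space is an open condition, so the index bound follows.
\end{proof}

\subsection{Segments that drift to infinity}

\begin{lem}\label{outer}
Suppose that $m_j\to\infty$ and $\ell(\gamma_j)/\rho_j\to2$. Rescale $\gamma_j$ by $1/m_j$, and put the origin of time at the minimum of $r$. Then a subsequence converges in $C^1_{\rm loc}$ to $\sigma_c$ for a resonant geodesic $c$.

If $\ind c\ge k$, there is $\beta>0$ such that for large $j$ the segment $\gamma_j$ has a smooth variation $\gamma_{j,u}$, $u\in D^k$, with fixed ends, which lies in $E_{m_j}$ and satisfies
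\begin{equation}\label{drop}
\sqrt{\cE(\gamma_{j,u})}\le\ell(\gamma_j)-\beta m_j|u|^2 .
\end{equation}
In particular $\ind\gamma_j\ge k$.
\end{lem}

\begin{proof}
Along $\gamma_j$ we have $(r^2)''=2+o(1)$. So at the midpoint
\[
r^2=(1+o(1))\rho_j^2-(1+o(1))\ell(\gamma_j)^2/4=o(\rho_j^2).
\]
Thus $m_j/\rho_j\to0$, and the rescaled geodesics $\hat\gamma_j=(\hat r_j,\hat y_j)$ are defined on intervals that exhaust $\R$. The rescaled metrics $\hat g_j$ converge to $\gc$ in $C^2_{\rm loc}$. Hence a subsequence converges to some $\sigma_c$, where $c$ is a geodesic of length $\pi$. By \eqref{tail},
\[
d_h(\hat y_j(t),y(q_j))\le C(t^{-1}+m_j^{-\nu})\qquad(t>0).
\]
Therefore $c(\pi/2)=b$, and likewise $c(-\pi/2)=a$.

Now choose smooth fields $V_1,\dots,V_k$ along $c$, compactly supported in $(-\pi/2,\pi/2)$, on whose span the index form is negative definite. Let $(-t_1,t_1)$ contain the supports of the $V_i\circ\arctan$. Choose fields $V_{j,i}$ along $\hat y_j$, supported in $[-t_1,t_1]$, which converge to $V_i\circ\arctan$ in $C^1$. Put
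\[
\hat\gamma_{j,u}=\Big(\hat r_j,\ \exp^h_{\hat y_j}\sum_iu_iV_{j,i}\Big),\qquad
e_j(u)=\int_{-t_1}^{t_1}|\partial_t\hat\gamma_{j,u}|^2_{\hat g_j}\,dt .
\]
The functions $e_j$ converge in $C^2$ near $u=0$. By \eqref{energy} the limit has negative definite Hessian at $0$. Also $de_j(0)=0$, because $\hat\gamma_j$ is a geodesic. After multiplying all the fields by a small constant, we obtain $e_j(u)\le e_j(0)-2\beta|u|^2$ on $D^k$ for large $j$.

Scale back and reparametrise linearly on $[0,1]$. With $\ell_j=\ell(\gamma_j)$ this gives $\cE(\gamma_{j,u})\le\ell_j(\ell_j-2\beta m_j|u|^2)$, which implies \eqref{drop}. The variation does not change the coordinate $r$, so it stays in $E_{m_j}$.
\end{proof}

The last lemma of this section is needed only for Theorem \ref{serre}.

\begin{lem}\label{bounded}
For $R\ge R_0$ and $\tau>0$ there is $N$ such that every geodesic segment spending time at most $\tau$ in $M_R$ has index at most $N$.
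\end{lem}

\begin{proof}
It suffices to cut the segment into a bounded number of arcs, on each of which the index form with fixed ends is nonnegative. This is possible for the arc in $M_R$, whose length and curvature are bounded.

Consider an outer arc starting at radius $m$. The curvature tensor of $\gc$ is $O(r^{-2})$ and annihilates $\partial_r$, and that of the given metric differs from it by $O(r^{-2-\mu})$. By \eqref{tail}, the curvature term in the index form is therefore at most
\[
C(\omega^2r^{-2}+r^{-2-\mu})\le C(m^2r^{-4}+r^{-2-\nu}).
\]
If $A$ is a large constant, this is at most $1/(4t^2)$ for $t\ge Am$. Hardy's inequality shows that the index form is nonnegative on that part. On $[0,Am]$ the curvature term is at most $C/m^2$, so a bounded number of arcs suffices.
\end{proof}

\section{Existence of min-max geodesic segments}\label{s4}

\subsection{A nontrivial homology class}

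\begin{lem}\label{top}
There is $k\in\{0,\dots,n-1\}$ with $H_k(\cX,\cY)\ne0$.
\end{lem}

\begin{proof}
The pair $(\cX,\cY)$ is homotopy equivalent to the pair of based loop spaces of $(M_R,Y)$, where $Y=\partial M_R$. Suppose that all the groups vanish.

Vanishing in degrees $0$ and $1$ shows that the inclusion is bijective on components and onto on $H_1$. The fundamental group of a loop space is abelian, so the inclusion is also onto on $\pi_1$ of each component. For a pair of loop spaces, the fundamental group of the subspace acts trivially on the relative homotopy groups. The relative Hurewicz theorem now shows inductively that these groups vanish up to degree $n-1$. Hence $(M_R,Y)$ is $n$-connected. This contradicts $H_n(M_R,Y;\mathbb Z_2)\ne0$.
\end{proof}

\subsection{Path spaces and lower and upper bounds}\label{s42}

We first make two minimising rays radial. By Lemma \ref{escape}, minimising segments from $o$ to $(\rho,a)$ subconverge to a minimising ray that tends to $a$. Far out this ray is a graph $\{(r,a(r))\}$ with
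\[
d_h(a(r),a)+r|a'(r)|_h=O(r^{-\nu}).
\]
Choose such a ray for $b$ too, the same one if $a=b$. In normal coordinates centred at $a$ put $\psi_r(y)=y+\chi(y)a(r)$, where $\chi$ is a cut-off function with small support and $\chi(a)=1$. Define $\psi_r$ likewise near $b$, and as the identity elsewhere. For large $r$ this is a diffeomorphism of $Y$.

Give the point $(r,\psi_r(y))$ the new coordinates $(r,y)$. In these \emph{adapted coordinates} the rays are $\{y=a\}$ and $\{y=b\}$, and $|g-\gc|=O(r^{-\nu})$. The function $r$ and limits at infinity are unchanged. So is the homotopy type of $(\cX,\cY,\cP)$, since $\psi_r$ is isotopic to the identity. We use adapted coordinates in this subsection, but Section \ref{s3} is always applied in the original ones.

Fix $R>R_0+1$ such that the coordinates are defined on $E_{R-1}$, and identify $Y$ with $\{r=R\}$. For $\rho\ge R$ put
\[
p_\rho=(\rho,a),\quad q_\rho=(\rho,b),\quad L_\rho=d(o,p_\rho)+d(o,q_\rho),\quad A_\rho=L_\rho-2D_R-1 .
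\]
Note that $L_\rho=(2+o(1))\rho$.

Choose a smooth $\rho$-close metric $g_\rho$. By Sard's theorem there is a point $q'_\rho\ne p_\rho$, within distance $1/\rho$ of $q_\rho$, which is not conjugate to $p_\rho$ along any $g_\rho$-geodesic. Let $\Omega_\rho$ be the Hilbert manifold of $W^{1,2}$ paths from $p_\rho$ to $q'_\rho$. In $\Omega_\rho$, lengths and geodesics refer to $g_\rho$. Write
\[
\Omega_\rho^\Lambda=\{\gamma\in\Omega_\rho:\ell(\gamma)<\Lambda\}.
\]
Attaching the short segment between $q_\rho$ and $q_\rho'$ converts paths ending at one of these points into paths ending at the other. This changes lengths by $o(1)$, and the two conversions are inverse up to shrinking the attached segments. We make them tacitly.

Let $\Phi:M\to M$ be a smooth map that changes only the coordinate $r$, is the identity on $M_{R-1}$, and sends $(r,y)$ to $(R,y)$ for $r\ge R$. It is homotopic to the identity relative to $Y$. Define
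\[
\Pi:\Omega_\rho\to\cX,\qquad\Pi(\gamma)=\Phi\circ\gamma .
\]
Paths lying in $E_R$ are mapped into $\cY$.

\begin{lem}\label{lower}
Let $\delta\in(0,1)$ and let $\rho$ be large. Paths in $\Omega_\rho^{A_\rho}$ avoid $M_R$. Paths in $\Omega_\rho^{(2-\delta)\rho}$ avoid $M_{\delta\rho/3}$ and are mapped by $\Pi$ into $\cP$.
\end{lem}

\begin{proof}
A path that meets $M_s$ has length at least $L_\rho-2D_s-o(1)$. Taking $s=R$ and $s=\delta\rho/3$ gives the two avoidance statements. A path in $\Omega_\rho^{(2-\delta)\rho}$ therefore has $\gc$-length less than $2\rho$, and Lemma \ref{chord}(i) applies.
\end{proof}

\begin{prop}\label{sweep}
Let $f:(W,W_0)\to(\cX,\cP)$ be a continuous map on a finite simplicial pair. Let $W'$ be $W$ with a cylinder $W_0\times[0,1]$ attached along $W_0\times\{0\}$, and let $W_0'=W_0\times\{1\}$. There are $C,\delta>0$ and, for all large $\rho$, maps
\[
F_\rho:(W',W_0')\to\big(\Omega_\rho^{L_\rho+C},\Omega_\rho^{(2-\delta)\rho}\big)
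\]
such that $\Pi\circ F_\rho$ is homotopic, as a map of pairs, to the collapse $(W',W_0')\to(W,W_0)$ followed by $f$.
\end{prop}

\begin{proof}
Any path from $p_t$ to $q_t$, with $R\le t\le\rho$, can be extended radially at both ends to a path from $p_\rho$ to $q_\rho$. Since the rays are minimising, this adds exactly $L_\rho-L_t$ to its $g$-length. We give each of the three pieces one third of $[0,1]$.

For $w\in W$ let $F_\rho(w)$ be the radial extension of $f(w)$. Its length is at most $L_\rho+C$, by compactness of $W$.

Parametrise the cylinder by $t\in[R,\rho]$, and for $w\in W_0$ let $F_\rho(w,t)$ be the radial extension of $S_t(f(w))$. This agrees with $F_\rho(w)$ at $t=R$. The paths $f(w)$, $w\in W_0$, have $h$-length at most some $\lambda_0<\pi$. By Lemma \ref{chord}(ii), the $g$-length of $F_\rho(w,t)$ is at most
\[
L_\rho-L_t+\big(2\sin(\lambda_0/2)+\epsilon(t)\big)t ,
\]
where $\epsilon$ is a bounded function, independent of $\rho$ and $w$, which tends to $0$ as $t\to\infty$. Since $L_t/t\to2>2\sin(\lambda_0/2)$, this is at most $L_\rho+C$ for all $t$. At $t=\rho$ it is less than $(2-\delta)\rho$ for a suitable $\delta>0$.

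Finally, both $\Pi F_\rho(w)$ and $\Pi F_\rho(w,t)$ equal $\Phi\circ f(w)$ with constant paths attached. This gives the homotopy.
\end{proof}

Every singular homology class is carried by a finite simplicial pair. So for each $z\in H_k(\cX,\cP)$ we obtain $C,\delta>0$ and, for large $\rho$, classes
\begin{equation}\label{class}
z_\rho\in H_k\big(\Omega_\rho^{L_\rho+C},\Omega_\rho^{(2-\delta)\rho}\big)\qquad\text{with}\qquad\Pi_*z_\rho=z .
\end{equation}
Taking $W_0=\emptyset$, each class in $H_k(\cX)$ likewise comes from $H_k(\Omega_\rho^{L_\rho+C})$.

\subsection{Morse theory for geodesic segments}

Let $\Omega$ be the space of $W^{1,2}$ paths between two distinct, non-conjugate points of a complete smooth Riemannian manifold, with length sublevels $\Omega^\Lambda$. The inclusion $\{\cE<\Lambda^2\}\subset\Omega^\Lambda$ is a weak homotopy equivalence. Indeed, a compact family of paths can be deformed into broken geodesics without increasing length or energy, and these can be reparametrised almost proportionally to arc length. So the Morse theory of the energy \cite{M,P} applies to the sets $\Omega^\Lambda$.

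\begin{lem}\label{morse}
Let $0\le A<B$, and let $\mathcal G$ be the finite set of geodesics in $\Omega$ with index $k$ and length in $[A,B)$.
\begin{enumerate}
\item[(i)] If $\mathcal G=\emptyset$, then $H_k(\Omega^B,\Omega^A)=0$.
\item[(ii)] Suppose that each $\gamma\in\mathcal G$ has a smooth variation $\gamma_u\in\Omega$, $u\in D^k$, with $\sqrt{\cE(\gamma_u)}\le\ell(\gamma)-\beta_\gamma|u|^2$ for some $\beta_\gamma>\ell(\gamma)-A$. Then these discs generate $H_k(\Omega^B,\Omega^A)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\ell_1<\dots<\ell_s$ be the lengths of geodesics that lie in $[A,B)$, and put $\ell_{s+1}=B$. The inclusion $\Omega^A\subset\Omega^{\ell_1}$ is a weak equivalence. The group $H_k(\Omega^{\ell_{i+1}},\Omega^{\ell_i})$ is free, with one generator for each $\gamma\in\mathcal G$ of length $\ell_i$.

In a Morse chart at $\gamma$ we have $\cE=\ell_i^2+|x_+|^2-|x_-|^2$. The hypothesis gives $|x_-(\gamma_u)|\ge c|u|$ for small $u$, with $c>0$. So $u\mapsto x_-(\gamma_u)$ is a local diffeomorphism at $0$, and the disc represents the generator belonging to $\gamma$, up to sign. Its boundary lies in $\Omega^A$, so it defines a class in $H_k(\Omega^{\ell_{i+1}},\Omega^A)$. Both statements now follow by induction from the exact sequences
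\[
H_k(\Omega^{\ell_i},\Omega^A)\to H_k(\Omega^{\ell_{i+1}},\Omega^A)\to H_k(\Omega^{\ell_{i+1}},\Omega^{\ell_i}).\qedhere
\]
\end{proof}

\section{Existence of min-max geodesic lines}\label{s5}

\subsection{Proofs of Theorem \ref{link} and Corollary \ref{cor}}

\begin{proof}[Proof of Theorem \ref{link}]
Suppose that no geodesic line from $a$ to $b$ has index at most $k$. Let $C$ be any constant. By Lemma \ref{inner},
\begin{equation}\label{drift}
\rho_j\to\infty,\quad\gamma_j\in\Omega_{\rho_j}^{L_{\rho_j}+C}\text{ geodesics of index }k\quad\Longrightarrow\quad m_j\to\infty .
\end{equation}

\emph{Case (A).} Take $z\ne0$ in $H_k(\cX,\cP)$, and $C,\delta,z_\rho$ as in \eqref{class}. For $0<\delta'\le\delta$ and large $\rho$, Lemma \ref{lower} shows that $z_\rho$ remains nonzero in $H_k(\Omega_\rho^{L_\rho+C},\Omega_\rho^{(2-\delta')\rho})$. By Lemma \ref{morse}(i) there is a geodesic of index $k$ with length in $[(2-\delta')\rho,L_\rho+C)$.

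Letting $\delta'\to0$ and $\rho\to\infty$, we obtain a sequence as in \eqref{drift} with $\ell(\gamma_j)/\rho_j\to2$. Lemma \ref{outer} gives a resonant geodesic, whose index is at least $k+1$ by hypothesis. The same lemma then gives $\ind\gamma_j\ge k+1$, a contradiction.

\emph{Case (B).} Take $z$ with nonzero image in $H_k(\cX,\cY)$. By \eqref{class} and Lemma \ref{lower}, the map
\begin{equation}\label{nonzero}
\Pi_*:H_k\big(\Omega_\rho^{L_\rho+C},\Omega_\rho^{A_\rho}\big)\to H_k(\cX,\cY)
\end{equation}
is nonzero for large $\rho$.

We claim that, for large $\rho$, every geodesic of index $k$ with length in $[A_\rho,L_\rho+C)$ has a variation as in Lemma \ref{morse}(ii) that lies in $E_R$. Otherwise there is a sequence of exceptions $\gamma_j$ with $\rho_j\to\infty$. Then $\ell(\gamma_j)/\rho_j\to2$, and $m_j\to\infty$ by \eqref{drift}. Resonant geodesics have index at least $k$, so Lemma \ref{outer} provides variations in $E_{m_j}$ satisfying \eqref{drop} along a subsequence. For large $j$,
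\[
\beta m_j>C+2D_R+1\ge\ell(\gamma_j)-A_{\rho_j}.
\]
Thus $\gamma_j$ is not an exception, and the claim holds.

By Lemma \ref{morse}(ii), the domain of \eqref{nonzero} is generated by discs that $\Pi$ maps into $\cY$. Hence \eqref{nonzero} is zero, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Take $k\le n-1$ from Lemma \ref{top}. By Theorem \ref{link}(B) and the exact sequence of the triple, it suffices to show that $H_{k-1}(\cY,\cP)=0$.

Take a relative cycle whose paths are shorter than some $B>\pi$, and whose boundary paths are shorter than some $\lambda_0<\pi$. Geodesics from $a$ of bounded length form a compact set, and the index is lower semicontinuous. So there is $\lambda\in(\lambda_0,\pi)$ such that, for $b'$ near $b$, every geodesic from $a$ to $b'$ with length in $[\lambda,B]$ has index at least $n-1>k-1$. Choose $b'\ne a$ very near $b$ and not conjugate to $a$. Move the endpoint to $b'$, apply Lemma \ref{morse}(i) in $Y$, and move the endpoint back. This shows that the cycle is trivial.
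\end{proof}

\subsection{Circular cones with $\alpha<\pi/2$}

For the plane we use the following result.

\begin{thm}[{\cite[Proposition 14]{CD}}]\label{emb}
Let $p\ne q$ be points of a complete Riemannian surface. Let $\gamma_1,\gamma_2$ be embedded geodesics from $p$ to $q$ which bound a closed region $C^1$-diffeomorphic to a half-disc. Let $\Lambda$ be the infimum, over paths from $\gamma_1$ to $\gamma_2$ in the space of $W^{1,2}$ curves from $p$ to $q$, of the maximal energy. If $\Lambda>\max\{\cE(\gamma_1),\cE(\gamma_2)\}$, then there is an embedded geodesic from $p$ to $q$ with energy $\Lambda$ and index at most $1$.
\end{thm}

\begin{prop}\label{exist}
If $(2\pi-\theta)\sin\alpha<\pi$, then there is a geodesic line from $a$ to $b$ of index at most $n-1$. If $M\cong\R^2$, it can be chosen embedded.
\end{prop}

\begin{proof}
If $n\ge3$, then $2(n-2)\ge n-1$, and we apply Lemma \ref{round} and Corollary \ref{cor}. If $n=2$ and $M_R$ is not a disc, then $\pi_1(Y)\to\pi_1(M)$ is not onto. In that case Theorem \ref{link}(B) applies with $k=0$. So assume that $M_R$ is a disc.

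\emph{Step 1. Two geodesics bounding a half-disc.} Orient $Y$ so that there are arcs $c_1,c_2$ from $a$ to $b$ with signed angles $\theta$ and $\theta-2\pi$. Both lie in $\cP$, and they are joined by a path in $\cX$.

Non-conjugacy is not needed here, so we take $q'_\rho=q_\rho$ if $\theta>0$. If $\theta=0$, we take $q'_\rho$ on the circle $\{r=\rho\}$, on the positive side of $p_\rho$, and so close to it that the angular coordinate is strictly increasing along the minimising segment.

Proposition \ref{sweep} gives a path in $\Omega_\rho^{L_\rho+C}$ whose two ends lie in $\Omega_\rho^{(2-\delta)\rho}$ and wind as $c_1$ and $c_2$ do. By the Palais--Smale condition, the component of $\Omega_\rho^{(2-\delta)\rho}$ containing the $i$-th end contains a shortest geodesic $\gamma_i$. By Lemmas \ref{lower} and \ref{escape}, $\gamma_i$ lies in $\{\delta\rho/3\le r\le\rho\}$ and still winds as $c_i$ does.

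After rescaling by $1/\rho$, any sequence of the $\gamma_i$ subconverges in $C^1$ to a geodesic of the cone with the same signed angle as $c_i$. If that angle is not zero, the limit has nowhere vanishing angular velocity. The one remaining case is $i=1$, $\theta=0$, where $\gamma_1$ is the short segment above. So for large $\rho$ the original angular coordinate strictly increases along $\gamma_1$ and strictly decreases along $\gamma_2$, and the two variations add up to $2\pi$.

Hence $\gamma_1\cup\gamma_2$ is a Jordan curve around $M_R$, and it bounds a region in $M_\rho$. By \eqref{convex}, both geodesics meet $\partial M_\rho$ transversally at their ends. The two interior angles thus lie in $(0,\pi)$, and the region is diffeomorphic to a half-disc.

\emph{Step 2. The limit.} Every homotopy from $\gamma_1$ to $\gamma_2$ meets $M_R$. Therefore
\[
\max_i\ell(\gamma_i)<A_\rho\le\sqrt\Lambda\le L_\rho+C .
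\]
Theorem \ref{emb} gives embedded geodesics $\gamma_\rho$ of length $\sqrt\Lambda$ and index at most $1$.

Suppose that $\min r\circ\gamma_\rho\to\infty$ along a sequence. Lemma \ref{outer} gives a rescaled limit $\sigma_c$ with $c$ resonant, and Lemma \ref{round} gives $\pi/\sin\alpha>2\pi$. Then $\sigma_c$ crosses itself transversally, at the times $\pm\tan(\pi\sin\alpha)$. Such a crossing persists under $C^1$ approximation, contrary to embeddedness.

So Lemma \ref{inner} gives a line $\Gamma$ from $a$ to $b$ of index at most $1$. For the same reason, $\Gamma$ has no transversal self-intersection. A tangential one would force $\Gamma$ to be periodic or to have a stationary point. Being proper, $\Gamma$ is embedded.
\end{proof}

\subsection{Proof of Theorem \ref{flat}}

We may assume $1<\mu<2$, $a=-e_1$ and $b=e_1$. We use the Cartesian coordinates of \eqref{schw}, with $r=|x|$, and apply Section \ref{s3} with rate $1$. The objects $p_\rho$, $q_\rho$, $L_\rho$, $A_\rho$, $\Omega_\rho$ and $\Pi$ are defined as in Section \ref{s42}, but in these coordinates. Since $|v|_g=(1+\kappa/r+O(r^{-\mu}))|v|$,
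\begin{equation}\label{Lflat}
L_\rho=2\rho+2\kappa\log\rho+O(1).
\end{equation}
Extending a fixed path radially to $p_\rho$ and $q_\rho$ gives a path of length at most $L_\rho+C$.

For a unit vector $\xi\perp e_1$ and $\rho\ge T^3$, let $\zeta_\xi$ be the broken line with vertices
\[
-\rho e_1,\quad-T^3e_1,\quad T\xi,\quad T^3e_1,\quad\rho e_1 .
\]
Put $G(s)=2\rho+2\kappa\log(\rho/s)$ and $e(s)=|\kappa|+s^{1-\mu}$.

\begin{lem}\label{lengths}
For large $m$ and $T$, with $C$ independent of them, and with $o(1)\to0$ as $\rho\to\infty$:
\begin{enumerate}
\item[(a)] if $\kappa\le0$, a path from $p_\rho$ to $q_\rho$ in $E_m$ has length at least $G(m)-Ce(m)$;
\item[(b)] if $\kappa\ge0$, then $\ell(\zeta_\xi)\le G(T)+Ce(T)+o(1)$;
\item[(c)] if $\kappa\ge0$, a geodesic in $\Omega_\rho$ with $\min r=m$ has length at most $G(m)+Ce(m)+o(1)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Along the path $r\ge s:=\max\{m,|x_1|\}$, so $|\dot\gamma|_g\ge(1+\kappa/s-Cs^{-\mu})|\dot x_1|$. Integrate over $-\rho\le x_1\le\rho$.

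(b) Along $\zeta_\xi$ we have $r\ge\max\{T/2,|x_1|\}$, and the Euclidean length is at most $2\rho+1/T$. Integrate as in (a), using $1/T\le T^{1-\mu}$.

(c) Let $X=r\partial_r$. Along the geodesic, \eqref{schw} gives
\[
\frac d{dt}g_\rho(X,\dot\gamma)=\tfrac12(\mathcal L_Xg_\rho)(\dot\gamma,\dot\gamma)=1-\frac\kappa r+O(r^{-\mu}).
\]
At the endpoints $|X|_{g_\rho}=\rho+\kappa+o(1)$. Integrating and using \eqref{tail},
\[
\ell(\gamma)\le2\rho+2\kappa+\kappa\int\frac{dt}r+Cm^{1-\mu}+o(1).
\]
On each outer arc $\dot r\ge0$, so \eqref{convex} and \eqref{tail} give
\[
1-\dot r\le C/r+\omega^2\le C(1/r+m^2/r^2).
\]
Hence $\int(1-\dot r)r^{-1}dt\le C$. Each of the two arcs therefore contributes at most $\log(\rho/m)+C$ to $\int dt/r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{flat}]
Let $\kappa<0$. A minimising segment from $p_\rho$ to $q_\rho$ has length at most $L_\rho$. By (a) and \eqref{Lflat}, its minimal radius is bounded. Lemma \ref{inner} gives a line of index $0$.

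Now let $\kappa\ge0$. We may assume that there is no line of index $0$ from $a$ to $b$.

\emph{Step 1. A threshold.} We find $T>2R$ and numbers $A'_\rho\le L_\rho+C$ such that, for large $\rho$:
\begin{enumerate}
\item[(1)] paths in $\Omega_\rho^{A'_\rho}$ avoid $M_R$;
\item[(2)] every $\zeta_\xi$ lies in $\Omega_\rho^{A'_\rho}$;
\item[(3)] every geodesic in $\Omega_\rho$ of length at least $A'_\rho$ meets a fixed compact set.
\end{enumerate}
If $\kappa>0$, take $A_\rho'=A_\rho$. Then (1) holds as in Lemma \ref{lower}. Since $G(s)+Ce(s)\le L_\rho-2\kappa\log s+C$, (2) and (3) follow from (b) and (c).

Let $\kappa=0$. By our assumption and Lemma \ref{inner}, minimising segments from $p_\rho$ to $q_\rho$ leave every compact set. So (a) gives $d(p_\rho,q_\rho)\ge2\rho-o(1)$. Moreover, there is $\eta>0$ such that, for large $\rho$,
\[
d(p_\rho,x)+d(x,q_\rho)\ge d(p_\rho,q_\rho)+2\eta\qquad\text{for all }x\in M_R .
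\]
Otherwise there would be $\rho_j\to\infty$ and $x_j\in M_R$ for which the difference $d(p_{\rho_j},x_j)+d(x_j,q_{\rho_j})-d(p_{\rho_j},q_{\rho_j})$ tends to $0$. By Lemma \ref{escape}, minimising segments from $x_j$ to the two endpoints subconverge to rays tending to $a$ and $b$. Their union would be minimising, and hence a geodesic line of index $0$.

Take $A'_\rho=2\rho+\eta$. Then (1) holds, and (2) and (3) follow from (b) and (c), because $e(s)\to0$.

\emph{Step 2. A class.} Let $\cS\subset\cY$ be the $(n-2)$-sphere of minimising geodesics of $\Sp^{n-1}$ from $a$ to $b$. We claim that $H_k(\cX,\cS)\to H_k(\cX,\cY)$ is nonzero for some $k\le n-1$.

Let $n\ge3$. The non-minimising geodesics have index at least $2(n-2)$. So $\pi_i(\cY,\cS)=0$ for $i<2(n-2)$, by \cite[Theorem 22.1]{M}. The map is therefore onto for $k\le n-1$, and Lemma \ref{top} applies. If $n=2$ and $M_R$ is not a disc, take $k=0$. If $M_R$ is a disc, take $k=1$ and a path in $\cX$ joining the two points of $\cS$, which lie in different components of $\cY$.

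\emph{Step 3. Conclusion.} Extend the paths of a relative cycle representing this class radially to $\pm T^3e_1$. The radial projection of $\zeta_\xi$ is the meridian through $\xi$. So the boundary paths can be deformed in $E_R$, continuously in $\xi$, to the middle parts of the $\zeta_\xi$. Add this deformation to the cycle. The result does not depend on $\rho$.

Extending radially to $p_\rho$ and $q_\rho$ and using (2), we get a class in $H_k(\Omega_\rho^{L_\rho+C},\Omega_\rho^{A'_\rho})$. By (1), $\Pi$ maps this group to $H_k(\cX,\cY)$, and our class has nonzero image. Lemma \ref{morse}(i) gives a geodesic of index $k$ with length in $[A'_\rho,L_\rho+C)$. By (3) and Lemma \ref{inner}, these geodesics subconverge to the required line.
\end{proof}

\subsection{Proof of Theorem \ref{serre}}

Suppose that there are only finitely many lines from $a$ to $b$, up to time translation. Choose $\tau>0$ larger than the time that any of them spends in $M_R$. By Lemma \ref{inner}, for each $C$ and all $\rho\ge\rho(C)$, every geodesic $\gamma\in\Omega_\rho^{L_\rho+C}$ spends time at most $\tau$ in $M_R$.

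Lemma \ref{bounded} then gives $\ind\gamma\le N$. The length of $\Pi(\gamma)$ is also bounded, by \eqref{tail} and because $|\partial_r\psi_r|=O(r^{-1-\nu})$. \emph{Neither bound depends on $C$.}

Each class in $H_k(\cX)$ comes from $H_k(\Omega_\rho^{L_\rho+C})$ for some $C$ and all large $\rho$. By Lemma \ref{morse}(i) with $A=0$, it follows that $H_k(\cX)=0$ for $k>N$.

Similarly, by Proposition \ref{sweep} and minimisation in a homotopy class, each component of $\cX$ contains $\Pi(\gamma)$ for some geodesic $\gamma$ as above. Paths of bounded length lie in finitely many components. So $\pi_1(M)$ is finite.

Let $Z$ be the universal cover of $M_R$, which is thus compact. Its loop space is homotopy equivalent to a component of $\cX$. Serre \cite[Chapter IV]{S} proved that if a simply connected finite complex has nonzero reduced homology over a field, then its loop space has nonzero homology over that field in infinitely many degrees. Hence $Z$ is acyclic over every field, and so is contractible. Finally $1=\chi(Z)=|\pi_1(M)|\,\chi(M_R)$, so $\pi_1(M)$ is trivial. Thus $M$ is contractible. \qed

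\section{Non-existence and the proof of Theorem \ref{main}}\label{s6}

\begin{eg}\label{ex1}
Let $\alpha<\pi/2$. On $\R^n$ consider
\[
g=ds^2+f(s)^2g_{\Sp^{n-1}},\qquad f(0)=0,\qquad f'(s)=\sin\alpha+(1-\sin\alpha)e^{-s^2}.
\]
This metric is smooth, since $f$ is odd and $f'(0)=1$. In the coordinate $r=f(s)/\sin\alpha$ it is asymptotically conical with opening angle $\alpha$ and every rate $\mu$.

Lines through the origin join antipodal points. Any other line lies in a plane through the origin. Let $J>0$ be the minimum of $f$ along it. By Clairaut's relation, the line sweeps out the angle
\[
\Theta=2\int_J^\infty\frac{J\,df}{f'\,f\sqrt{f^2-J^2}} .
\]
Without the factor $f'$ the right-hand side equals $\pi$. Since $\sin\alpha<f'<1$ for $s>0$, we get $\pi<\Theta<\pi/\sin\alpha$.

Suppose that $(2\pi-\theta)\sin\alpha\ge\pi$. Then $\theta<\pi<\Theta<2\pi-\theta$. Hence no line joins two ideal points at angle $\theta$.

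The curvatures $-f''/f$ and $(1-f'^2)/f^2$ are positive, so $g$ has positive sectional curvature. Along any line, multiply the parallel normal fields by a function which equals $1$ on $[-1,1]$ and decreases linearly to $0$ at $\pm T$. For large $T$ the index form is negative definite on this space of dimension $n-1$. So every line has index at least $n-1$.
\end{eg}

\begin{eg}\label{ex2}
We construct a smooth metric $g=dx^2+O_2(|x|^{-1})$ on $\R^n$, $n\ge2$, with no geodesic line from $-e_1$ to $e_1$.

Write $x=(x_1,z)$ with $z\in\R^{n-1}$, and $\langle z\rangle=(1+|z|^2)^{1/2}$. Put $\phi(z)=z_1/\langle z\rangle$. Then
\[
\partial_{z_1}\phi=(1+|z|^2-z_1^2)\langle z\rangle^{-3}>0 .
\]
Let $\chi$ be smooth, with $\chi=0$ on $(-\infty,-2]$ and $\chi=1$ on $[-1,\infty)$. For small $\epsilon>0$ define, on $\{x_1\le0\}$,
\[
u=x_1+\epsilon\,\chi\big(x_1/\langle z\rangle\big)\phi(z),\qquad N=|\nabla u| .
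\]
Near $\{x_1=0\}$ we have $N^2=1+\epsilon^2|\nabla\phi|^2$, which does not depend on $x_1$. So $N$ extends to a smooth function on $\R^n$ that is even in $x_1$. Where $u\ne x_1$, the quantities $\langle z\rangle$ and $\langle x\rangle$ are comparable. Therefore
\[
|\partial^I(N-1)|\le C_I\,\epsilon\,\langle x\rangle^{-1-|I|}.
\]
Put $g=N^2dx^2$. Since $|du|_g=1$ on $\{x_1\le0\}$, the gradient lines of $u$ there are geodesics.

Suppose that $\Gamma$ is a line from $-e_1$ to $e_1$. For very negative times it lies in $\{x_1<-2\langle z\rangle\}$, where $u=x_1$ and $N=1$. There it is a straight line with direction $e_1$. It therefore follows $\nabla u$ until it reaches $\{x_1=0\}$.

The Euclidean curvature of $\Gamma$ is at most $|\nabla\log N|\le C\epsilon/(1+x_1^2)$. As long as its Euclidean unit tangent has first component at least $1/2$, the tangent turns by at most $2\pi C\epsilon$ in total. For small $\epsilon$, this component therefore stays above $1/2$. So $\Gamma$ crosses $\{x_1=0\}$ exactly once, at some point $(0,z)$, and its direction there is $(1,\epsilon\nabla\phi(z))$.

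Now reflect $\Gamma$ in $\{x_1=0\}$ and reverse time. The result is again a line from $-e_1$ to $e_1$ through $(0,z)$, with direction $(1,-\epsilon\nabla\phi(z))$ there. The preceding argument applies to it as well, so $\nabla\phi(z)=0$. This is a contradiction.
\end{eg}

\begin{proof}[Proof of Theorem \ref{main}]
That (iii) implies (i) is Proposition \ref{exist} together with the case $\kappa=0$ of Theorem \ref{flat}. Clearly (i) implies (ii).

Suppose that (iii) fails. If $\alpha<\pi/2$, Example \ref{ex1} contradicts (ii). If $\alpha=\pi/2$ and $\theta<\pi$, so does Euclidean space. If $\alpha=\pi/2$, $\theta=\pi$ and $\mu\le1$, so does Example \ref{ex2} after a rotation.

The optimality of the index bound is shown in Example \ref{ex1}, and embeddedness in Proposition \ref{exist}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A} M. T. Anderson, Complete minimal varieties in hyperbolic space, \emph{Invent. Math.} 69 (1982), 477--494.

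\bibitem{B} V. Bangert, On the existence of escaping geodesics, \emph{Comment. Math. Helv.} 56 (1981), 59--65.

\bibitem{BBD} A. Boscaggin, A. Bottois and W. Dambrosio, The spatial $N$-centre problem: scattering at positive energies, arXiv:1710.00522.

\bibitem{BDT} A. Boscaggin, W. Dambrosio and S. Terracini, Scattering parabolic solutions for the spatial $N$-centre problem, \emph{Arch. Ration. Mech. Anal.} 223 (2017), 1269--1306.

\bibitem{CD} A. Carlotto and C. De Lellis, Min-max embedded geodesic lines in asymptotically conical surfaces, \emph{J. Differential Geom.} 112 (2019), 411--445.

\bibitem{CL} G. R. Chambers and Y. Liokumovich, Converting homotopies to isotopies and dividing homotopies in half in an effective way, \emph{Geom. Funct. Anal.} 24 (2014), 1080--1100.

\bibitem{FT} P. Felmer and K. Tanaka, Hyperbolic-like solutions for singular Hamiltonian systems, \emph{NoDEA Nonlinear Differential Equations Appl.} 7 (2000), 43--65.

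\bibitem{KK} A. Knauf and M. Krapf, The non-trapping degree of scattering, arXiv:0706.3124.

\bibitem{LZZ} J. Liu, S. Zhang and Y. Zhou, One dimensional asymptotic Plateau problem in $n$-dimensional asymptotically conical manifolds, arXiv:2504.15058.

\bibitem{MZ} R. Melrose and M. Zworski, Scattering metrics and geodesic flow at infinity, \emph{Invent. Math.} 124 (1996), 389--436.

\bibitem{M} J. Milnor, \emph{Morse Theory}, Annals of Mathematics Studies 51, Princeton University Press, 1963.

\bibitem{P} R. S. Palais, Morse theory on Hilbert manifolds, \emph{Topology} 2 (1963), 299--340.

\bibitem{S} J.-P. Serre, Homologie singuli\`ere des espaces fibr\'es. Applications, \emph{Ann. of Math.} 54 (1951), 425--505.

\bibitem{T} K. Tanaka, Non-collision solutions for a second order singular Hamiltonian system with weak force, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 10 (1993), 215--238.

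\end{thebibliography}

\end{document}
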